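\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\underline d}
\newcommand{\ud}{\overline d}
\newcommand{\LE}{\underline{\mathcal E}}
\newcommand{\CE}{\mathcal E}

\title[Multifractal analysis of the density of states]
{Multifractal analysis of the density of states of the Anderson--Bernoulli model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47B80; Secondary: 28A80, 37H15.}
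\keywords{Anderson model, density of states, multifractal analysis, random matrix products.}

\begin{document}

\begin{abstract}
We study the pointwise H\"older exponents of the integrated density of states of the one-dimensional Anderson model with finitely many potential values. Take an interval of the spectrum on which the Lyapunov exponent $\gamma$ somewhere exceeds the entropy $h$ of the potential. We compute the Hausdorff dimension of the set of energies in this interval with exponent $\alpha$, for all $\alpha$ from $\inf h/\gamma$ (excluded) up to the value at which this dimension reaches $1$. It is a supremum, over the energy, of Legendre transforms of a pressure of the transfer matrices. No separation or arithmetic hypothesis is made. For the Bernoulli model at strong coupling, the range covered contains $[\eps,1]$. The spectrum is not determined outside this range.
\end{abstract}

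\maketitle

\section{Introduction}

Let $\A\subset\R$ be a finite set with at least two elements, and let $(p_a)_{a\in\A}$ be a positive probability vector. The associated \emph{Anderson model} is the random operator on $\ell^2(\Z)$
$$
(H_\omega\psi)(n)=\psi(n+1)+\psi(n-1)+\omega_n\psi(n),
$$
where the $\omega_n$ are independent with law $(p_a)$. The case $\A=\{0,\lambda\}$ is the Anderson--Bernoulli model. The \emph{density of states} is the probability measure
$$
\mu(I)=\EE\,\langle e_0,\mathbf 1_I(H_\omega)e_0\rangle ,
$$
where $e_0$ is the unit vector at the site $0$. Its support is $\Sigma=\A+[-2,2]$. For $E\in\Sigma$ put
$$
\ld(E)=\liminf_{r\to0}\frac{\log\mu(B(E,r))}{\log r},\qquad
\ud(E)=\limsup_{r\to0}\frac{\log\mu(B(E,r))}{\log r}.
$$
Thus $\ld(E)$ is the pointwise H\"older exponent of the integrated density of states $E\mapsto\mu((-\infty,E])$, no polynomial being subtracted. The multifractal problem for $\mu$ asks for the dimensions of the sets
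$$
\LE(\alpha)=\{E\in\Sigma:\ld(E)=\alpha\},\qquad
\CE(\alpha)=\{E\in\Sigma:\ld(E)=\ud(E)=\alpha\}.
$$

The irregularity of $\mu$ has a long history. Halperin \cite{Ha} found power-law singularities at the eigenvalues of finite clusters of impurities; see also \cite{NL}. Simon and Taylor \cite{ST} turned his argument into an upper bound for the global H\"older exponent, which is positive by a theorem of Le Page \cite{LP}. Carmona, Klein and Martinelli \cite{CKM} showed that $\mu$ can have a singular part, and Martinelli and Micheli \cite{MM} that it is singular for large $\lambda$. For small $\lambda$, regularity results are given in \cite{Bo,HV}. At a fixed energy, the dimension of the Furstenberg measure of the transfer matrices is given by the theorem of Hochman and Solomyak \cite{HSo}, under a Diophantine condition.

We know of no earlier computation of the dimension of $\LE(\alpha)$ on an interval of values of $\alpha$. We give one here. Let $h$ be the entropy of $(p_a)$, $\gamma(E)$ the Lyapunov exponent, and
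$$
P_E(q,t)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\A^n}p_w^{\,q}\,\|A_w(E)\|^{-t},
$$
where $p_w$ is the probability of the word $w$ and $A_w(E)$ its transfer matrix. If $J\subset\Sigma$ is an interval on which $\gamma>h$ somewhere, we prove that
$$
\dim_H\big(\LE(\alpha)\cap J\big)=\sup_{E\in J}\ \min\Big(1,\ \min\{q\alpha+t:\ (q,t)\in[0,1]^2,\ P_E(q,t)\le0\}\Big)
$$
for all $\alpha>\inf_Jh/\gamma$, up to and including the first $\alpha$ at which the right-hand side equals $1$.

Three features separate this problem from the usual multifractal analysis of Gibbs measures. Different configurations produce nearby eigenvalues, so there are overlaps. The transfer matrices are not uniformly hyperbolic, and eigenfunctions may have several peaks. Finally, the energy is both the point under study and the parameter of the matrices. For the upper bound we count configurations scale by scale, using each scale to locate the energy for the next. For the lower bound we concatenate blocks on both sides of a site. Each block is chosen according to the cylinder already built, so that the local dimension of the resulting measure follows a given function of the point. This way of choosing blocks is a technique of Barral and Qu \cite{BQ}. The overlaps are handled with \cite{HSo} and with a theorem of Hochman and Shmerkin \cite{HSh} on sums of Cantor sets.

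Section~\ref{statements} contains the definitions, the results we quote, and our theorems. The proofs occupy Sections~\ref{secF} to \ref{seclower}.

\section{Definitions and main results}\label{statements}

\subsection{Definitions}

\subsubsection{Transfer matrices and continued fractions}
For a word $w=w_1\cdots w_n$ over $\A$, set $|w|=n$, $p_w=p_{w_1}\cdots p_{w_n}$ and
$$
A_w(E)=A_{w_n}(E)\cdots A_{w_1}(E),\qquad A_a(E)=\begin{pmatrix}E-a&-1\\1&0\end{pmatrix}.
$$
A sequence $\psi$ solves $H_\omega\psi=E\psi$ exactly when the vectors $\Psi_n=(\psi(n+1),\psi(n))^T$ satisfy $\Psi_n=A_{\omega_n}(E)\Psi_{n-1}$. Write $\omega|n=\omega_1\cdots\omega_n$, and let
$$
h=-\sum_ap_a\log p_a,\qquad\gamma(E)=\lim_{n\to\infty}\frac1n\EE\log\|A_{\omega|n}(E)\| .
$$
The matrix $M_w=A_w^{-1}$ has the same norm as $A_w$. It acts on the projective line by
$$
f_w=f_w^E=f_{w_1}\circ\cdots\circ f_{w_n},\qquad f_a(x)=\frac1{E-a-x}.
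$$
If $\psi$ is the solution along $w$ with $\psi(n+1)/\psi(n)=x$ and $\psi(0)=1$, then
\begin{equation}\label{cf}
f_w(x)=\psi(1),\qquad f_w'(x)=\psi(n)^2,\qquad-\partial_Ef_w(x)=\sum_{k=1}^n\psi(k)^2 .
\end{equation}

\subsubsection{Recalls on the Anderson model}\label{recalls}
The following facts are classical; see \cite{BL,CL}.
\begin{enumerate}
\item[(R1)] The function $\gamma$ is positive and continuous. For fixed $E$, the convergence $\frac1n\EE\log|A_{\omega|n}(E)\xi|\to\gamma(E)$ is uniform over unit vectors $\xi$.
\item[(R2)] For fixed $E$, almost surely there is a non-zero solution which is square summable at $+\infty$. It is unique up to a scalar.
\item[(R3)] The measure $\mu$ is the weak limit of the expected normalized eigenvalue counting measures of the model on $\Z/n\Z$.
\item[(R4)] For $\omega\in\A^{\mathbb N}$, $\operatorname{Im}E>0$ and $x\in\R$, the numbers $f^E_{\omega|n}(x)$ converge to the Weyl function $m_\omega(E)$. This function is holomorphic, has negative imaginary part, and determines $\omega$.
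\end{enumerate}

\subsubsection{Recalls on dimension}
We use the standard relations between local, Hausdorff and packing dimensions \cite{Fa}, and the next two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{HSo}}]\label{HSo}
Let $(M_i)$ be a finite family in $SL_2(\R)$ generating an unbounded group with no finite invariant subset of the projective line. Suppose that, for some $c>0$, distinct index sequences of the same length $n$ give products at distance at least $c^n$. Let $\pi$ be a positive probability vector, with entropy $H(\pi)$ and Lyapunov exponent $\chi$. Then its stationary measure has dimension $\min(1,H(\pi)/2\chi)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{HSh}, applied to the measures of maximal dimension}]\label{HSh}
For $i=1,2$, let $K_i$ be the attractor of a finite family of $C^2$ maps of a compact interval into itself, with derivatives in $(0,1)$ and disjoint images. Suppose that some composition $g_i$ of maps of the $i$-th family, with fixed point $z_i$, satisfies $\log g_1'(z_1)/\log g_2'(z_2)\notin\Q$. Then
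$$\dim_H(K_1+K_2)=\min(1,\dim_HK_1+\dim_HK_2).$$
\end{theorem}

\subsection{A dimension function}
For $(q,t)\in[0,1]^2$ let
$$Z_n(E,q,t)=\sum_{|w|=n}p_w^q\|A_w(E)\|^{-t}.$$
This sequence is supermultiplicative, so
\begin{equation}\label{sup}
P_E(q,t)=\lim_n\frac1n\log Z_n(E,q,t)=\sup_n\frac1n\log Z_n(E,q,t).
\end{equation}
In particular $P$ is lower semi-continuous in $(E,q,t)$. Also $P_E(1,0)=0$. So for $\alpha>0$ and $J\subset\Sigma$ we may define
\begin{gather*}
F(E,\alpha)=\min\Big(1,\ \min\{q\alpha+t:(q,t)\in[0,1]^2,\ P_E(q,t)\le0\}\Big),\\
F_J(\alpha)=\sup_{E\in J}F(E,\alpha).
\end{gather*}

\begin{proposition}\label{propF}\
\begin{enumerate}
\item $F$ is lower semi-continuous in $E$. It is non-decreasing and $1$-Lipschitz in $\alpha$.
\item $\min(1,\alpha,h/\gamma(E))\le F(E,\alpha)\le\min(1,\alpha)$.
\item Suppose that $|E-a|<2$ for some $a\in\A$. Then $F(E,\alpha)=1$ for large $\alpha$. Moreover $F(E,\alpha')<F(E,\alpha)$ whenever $\alpha'<\alpha$ and $F(E,\alpha')<1$.
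\item If $J$ is compact and $\alpha>\max_Jh/\gamma$, then $F_J(\alpha)<\alpha$.
\end{enumerate}
\end{proposition}

For a non-degenerate interval $J\subset\Sigma$, set
$$
\alpha_-(J)=\inf_Jh/\gamma,\qquad\alpha_+(J)=\min\{\alpha:F_J(\alpha)=1\}.
$$
By Proposition~\ref{propF}, $1\le\alpha_+(J)<\infty$.

\subsection{Main results}

\begin{theorem}[{\bf Upper bound}]\label{upper}
For all $\alpha,\sigma>0$,
\begin{align*}
\dim_H\{E\in\Sigma:\ \ld(E)\le\alpha,\ F(E,\alpha)<\sigma\}&\le\sigma,\\
\dim_P\{E\in\Sigma:\ \ud(E)\le\alpha,\ F(E,\alpha)<\sigma\}&\le\sigma .
\end{align*}
\end{theorem}

\begin{theorem}[{\bf Multifractal spectrum of the density of states}]\label{main}
Let $J\subset\Sigma$ be a non-degenerate interval with $\alpha_-(J)<1$. For every $\alpha\in(\alpha_-(J),\alpha_+(J)]$,
$$
\dim_H(\LE(\alpha)\cap J)=\dim_H(\CE(\alpha)\cap J)=\dim_P(\CE(\alpha)\cap J)=F_J(\alpha).
$$
Moreover $\dim_H\{E\in J:\ld(E)\le\alpha\}=F_J(\alpha)$ for every $\alpha>\alpha_-(J)$.
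\end{theorem}

\begin{corollary}
Let $\A=\{0,\lambda\}$, and fix $(p_a)$ and $\eps\in(0,1)$. For all large $\lambda$ there is $\alpha_+>1$ such that
$$
\dim_H\LE(\alpha)=\dim_H\CE(\alpha)=\dim_P\CE(\alpha)=F_\Sigma(\alpha)\qquad(\eps\le\alpha\le\alpha_+),
$$
and $F_\Sigma(\alpha_+)=1$.
\end{corollary}

Indeed, $\inf\gamma\to\infty$ as $\lambda\to\infty$ by \cite{MM}. Apply Theorem~\ref{main} to the two bands of $\Sigma$, and let $\alpha_+$ be the smaller of the two numbers $\alpha_+(J)$. It exceeds $1$ by Proposition~\ref{propF}(4).

\begin{remark}
(1) By Proposition~\ref{propF}(2), $\dim_H(\CE(\alpha)\cap J)=\alpha$ for all $\alpha$ with $\alpha_-(J)<\alpha\le\min(1,\sup_Jh/\gamma)$. For compact $J$, part (4) shows that the spectrum lies strictly below the diagonal when $\alpha>\max_Jh/\gamma$.

(2) Theorem~\ref{upper} gives $\ld(E)\ge\sup\{\alpha:F(E,\alpha)<1\}$ for Lebesgue almost every $E\in\Sigma$. This number exceeds $1$ wherever $\gamma(E)>h$, which quantifies the singularity results of \cite{CKM,MM}.

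(3) For self-similar measures with overlaps, multifractal formulas are obtained in \cite{BF} from an exponential separation hypothesis. Here the separation is proved for all the energies we need (Lemma~\ref{dioph}).
\end{remark}

\section{Proof of Proposition \ref{propF}}\label{secF}

(1) The set $\{(E,q,t):P_E(q,t)\le0\}$ is closed, and $(q,t)$ ranges over a compact set. This gives the semi-continuity. The rest holds because $0\le q\le1$.

(2) The pair $(1,0)$ gives the upper bound. By Jensen's inequality, $P_E(q,t)\ge(1-q)h-t\gamma(E)$. So $P_E(q,t)\le0$ implies $q\alpha+t\ge q\alpha+(1-q)h/\gamma(E)$.

(3) The powers of $A_a(E)$ are bounded. Take $b\neq a$. There are $T^k$ words $a^{n_1}b\cdots a^{n_k}b$ with $0\le n_i<T$. They have length at most $kT$ and norm at most $C^k$, with $C$ independent of $T$. Choosing $T>C$ and $k$ large, we find $n$ with $Z_n(E,0,1)>1$. By \eqref{sup}, $P_E>0$ on $[0,q_0]\times[0,1]$ for some $q_0>0$. Hence every pair in the definition of $F$ has $q>q_0$, and both claims follow.

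(4) Fix $E_0\in J$ and $\theta\in(h/\gamma(E_0),\alpha)$. By (R1) there is $n$ such that $\theta\,\EE\log|A_{\omega|n}(E)\xi|>nh+1$ for all unit $\xi$ and all $E$ near $E_0$. A Taylor expansion gives $\eps>0$ such that, for these $E$,
$$
\sup_{|\xi|=1}\EE\big[p_{\omega|n}^{-\eps}\,|A_{\omega|n}(E)\xi|^{-\theta\eps}\big]\le1 .
$$
The left-hand side is submultiplicative in $n$ and dominates $Z_n(E,1-\eps,\theta\eps)$. So $F(E,\alpha)\le\alpha-\eps(\alpha-\theta)$ near $E_0$, and compactness finishes the proof.\qed

\section{Proof of Theorem \ref{upper}}\label{secupper}

In this section all energies lie in a fixed compact interval whose interior contains $\Sigma$. Let $B\ge2$ bound the norms $\|A_a(E)\|$ there. For a solution $\psi$ we write $R_n=|\Psi_n|$, so that $B^{-1}\le R_n/R_{n-1}\le B$.

\subsection{Three lemmas on solutions}

\begin{lemma}\label{stab}
Let $\psi$ be a solution at energy $E$ along a word $w$ of length $n\ge1$, with $0<m\le R_i\le m'$ for $0\le i\le n$. Then, for every $E'$,
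$$
\|A_w(E')\|\le Cn\,\frac{R_0R_n}{m^2}\exp\Big(Cn^2|E-E'|\,(m'/m)^2\Big),
$$
where $C$ depends only on $B$.
\end{lemma}

\begin{proof}
Use the direct orthonormal frames whose first vectors are $\Psi_i/R_i$. In these frames $A_{w_i}(E)$ is upper triangular. Its diagonal is $(R_i/R_{i-1},R_{i-1}/R_i)$ and its corner $b_i$ satisfies $|b_i|\le B$. So $A_{w_k}\cdots A_{w_{j+1}}$ has diagonal $(R_k/R_j,R_j/R_k)$ and corner $R_jR_k\sum_{j<i\le k}b_i/(R_iR_{i-1})$. Its norm is at most $CnR_jR_k/m^2$.

Now expand $A_w(E')$ using $A_a(E')=A_a(E)+(E'-E)\operatorname{diag}(1,0)$. There are at most $n^r/r!$ terms of order $r$. Each has norm at most
$$
|E-E'|^r(Cn)^{r+1}R_0R_nm^{-2}(m'/m)^{2r}.
$$
Summing over $r$ gives the result.
\end{proof}

\begin{lemma}\label{pin}
Let $|w|=n$ and $\eps\le1$. Consider the energies at which some solution along $w$ satisfies
$$
R_0,R_n\le\eps,\qquad\min_iR_i\ge\eps/B,\qquad\sum_{k=1}^n\psi(k)^2\ge1 .
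$$
They can be covered by $Cn^3$ intervals of length $\eps^2$.
\end{lemma}

\begin{proof}
At such an energy $\|A_w(E)\|\le Cn$, by Lemma~\ref{stab}. By the Cauchy--Schwarz inequality, one of the two solutions with $\Psi_0=(1,0)^T$ or $(0,1)^T$ has $\sum_k\psi(k)^2\ge\eps^{-2}/2$.

Fix one of these initial vectors, and let $\theta(E)$ be the argument of $\Psi_n$. By induction, $\det(\partial_E\Psi_n,\Psi_n)=\sum_{k=1}^n\psi(k)^2$. So $\theta$ is monotone and $|\theta'|=\sum_k\psi(k)^2/R_n^2$. The total variation of $\theta$ is at most $\pi(n+1)$, since $\psi(n+1)$ is a non-zero polynomial in $E$ of degree at most $n$.

Our energies thus lie in two sets of the form $\{|\theta'|\ge c(n\eps)^{-2}\}$. Each has length at most $Cn^3\eps^2$. Each is defined by a polynomial inequality of degree at most $2n$, so it has at most $2n+1$ components.
\end{proof}

\begin{lemma}\label{peak}
Let $I$ be an open interval and $\ell\ge1$. Let $\Omega$ be the event that, for some $E'\in I$, there is a solution at energy $E'$ with $R_0=1$ and $R_x\le e$ for $|x|\le\ell$. Then $\mu(I)\le(1+\ell)\PP(\Omega)$.
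\end{lemma}

\begin{proof}
Work on $\Z/n\Z$ with $n$ large, and let $d$ be the distance on it. Call $x$ a \emph{peak} of a normalized real eigenvector if $R_z\le R_xe^{d(x,z)/\ell}$ for all $z$. Given $y$, a site $x$ maximizing $R_xe^{-d(x,y)/\ell}$ is a peak, and $R_y\le R_xe^{-d(x,y)/\ell}$. Since $\sum_{y\in\Z}e^{-2|y|/\ell}\le1+\ell$,
$$
2=\sum_yR_y^2\le(1+\ell)\sum_{x\text{ peak}}R_x^2 .
$$
Sum this over the vectors of an orthonormal eigenbasis whose eigenvalues lie in $I$. For fixed $x$, the sum of their $R_x^2$ is at most $2$. So the number of eigenvalues in $I$ is at most $1+\ell$ times the number of sites at which a translate of $\Omega$ occurs. Take expectations and use (R3).
\end{proof}

\subsection{Counting the intervals of large mass}
For $q\in(0,1)$, $t\in[0,1]$ and $c>0$, let
$$
\Lambda=\Lambda(q,t,c)=\{E\in\Sigma:Z_n(E,q,t)\le e^{-cn}\text{ for all }n\}.
$$

\begin{proposition}\label{count}
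Let $\alpha>0$, and let $D\ge(\alpha+3)/c$ be an integer. Let $S\subset\Lambda$ be an $e^{-N}$-separated set whose points satisfy
$$\mu\big(B(E,(DN)^{-2}e^{-N})\big)\ge e^{-\alpha N}.$$
Then $\#S\le e^{N(q\alpha+t+o(1))}$ as $N\to\infty$, uniformly in $S$.
\end{proposition}

\begin{proof}
Fix an integer $K$, and set
$$
\ell=DN,\qquad r=\ell^{-2}e^{-N},\qquad L=N/2K,\qquad\eps_k=e^{-kL}\quad(0\le k\le K).
$$
The sign $\lesssim$ hides a factor polynomial in $N$, which may depend on $K$.

{\bf Step 1:} {\it Windows.} A \emph{witness} for $E\in\Lambda$ consists of a potential, an energy $E'$ with $|E'-E|<r$, and a solution as in Lemma~\ref{peak}. Suppose that $R_x\ge\eps_K$ for all $0\le x\le\ell$. Then Lemma~\ref{stab} gives $\|A_{\omega|\ell}(E)\|\le C\ell e^N$. As $p_w\le p_w^q$, this has probability at most
$$
(C\ell e^N)^te^{-c\ell}\lesssim e^{-(\alpha+2)N}.
$$
The same holds on the left of $0$. From now on we keep only the witnesses for which $R_x$ falls below $\eps_K$ on both sides, within distance $\ell$.

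For $k\ge1$, let $n_k^+>0$ and $n_k^-<0$ be the sites closest to $0$ at which $R_x<\eps_k$. Let $n_0^\pm=0$. The \emph{$k$-th window} of the witness is the pair of words
$$
(u,v)=(\omega_{n_k^-+1}\cdots\omega_0,\ \omega_1\cdots\omega_{n_k^+}).
$$
Let $\mathcal W_k(E)$ be the set of $k$-th windows of witnesses for $E$, and put
$$
\mathcal W_k=\bigcup_{E\in\Lambda}\mathcal W_k(E),\qquad Y_k=\sum_{(u,v)\in\mathcal W_k}(p_up_v)^q .
$$
By Lemma~\ref{peak}, each $E\in S$ satisfies $e^{-\alpha N}\lesssim\sum_{\mathcal W_K(E)}p_up_v$. By Lemma~\ref{pin}, a given window belongs to $\mathcal W_K(E)$ for $\lesssim1$ points $E\in S$. Since $q\le1$, we obtain
\begin{equation}\label{SY}
\#S\cdot e^{-q\alpha N}\lesssim Y_K .
\end{equation}

{\bf Step 2:} {\it From one window to the next.} Fix $k<K$ and $(u,v)\in\mathcal W_k$. Let $\Lambda'=\{E\in\Lambda:(u,v)\in\mathcal W_k(E)\}$. By Lemma~\ref{pin} (trivially if $k=0$), $\Lambda'$ contains
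\begin{itemize}
\item an $\ell^{-2}\eps_k^2$-dense subset $S_1$ with $\#S_1\lesssim1$;
\item an $\ell^{-2}\eps_{k+1}^2$-dense subset $S_2$ with $\#S_2\lesssim e^{2L}$.
\end{itemize}
Take a witness with $k$-th window $(u,v)$ and $(k+1)$-th window $(u'u,vv')$. Let $w$ be $u'$ or $v'$. At the inner end of $w$ we have $R\le\eps_k$, and at its outer end $R\le\eps_{k+1}$. All along $w$,
$$
\eps_{k+1}/B\le R\le\min(e,\eps_kB^{|w|}).
$$
Hence Lemma~\ref{stab} gives
\begin{equation}\label{ext}
\|A_{u'}(E_*)\|,\ \|A_{v'}(E_*)\|\le C\ell e^L
\end{equation}
for some $E_*\in S_2$. If $|u'|$ and $|v'|$ are at most $(k-1)L/\log B$, then $m'/m\le B/\eps_k$ in that lemma, so \eqref{ext} also holds for some $E_*\in S_1$.

For $E_*\in\Lambda$, the sum of $p_w^q$ over the words with $|w|\ge n$ and $\|A_w(E_*)\|\le C\ell e^L$ is $\lesssim e^{tL-cn}$. We use $S_1$ when both extensions are short, and $S_2$ otherwise. This gives
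$$
Y_{k+1}\lesssim Y_k\,e^{2tL}\Big(1+e^{2L-c\max(k-1,0)L/\log B}\Big).
$$
The last factor is at most $2$ for $k\ge k_0:=\lceil1+2\log B/c\rceil$, and at most $2e^{2L}$ for every $k$. As $Y_0\le1$, we get $Y_K\lesssim e^{tN+k_0N/K}$. Insert this in \eqref{SY}. Since $K$ is arbitrary, the proposition follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{upper}.}
For any measure on $\R$, the dimensions $\dim_H\{\ld\le\alpha\}$ and $\dim_P\{\ud\le\alpha\}$ are at most $\min(1,\alpha)$. So assume $\sigma\le\min(1,\alpha)$.

If $F(E,\alpha)<\sigma$, there is $(q,t)$ with $P_E(q,t)\le0$ and $q\alpha+t<\sigma$. In particular $q,t<1$. Increase $q$ and $t$ slightly and use \eqref{sup}. We find rational $q,t,c$ with $q\alpha+t<\sigma$ and $E\in\Lambda(q,t,c)$. It is enough to treat one of these countably many sets $\Lambda$.

Choose $\alpha'>\alpha$ with $q\alpha'+t<\sigma$. Let $\Lambda_N\subset\Lambda$ be the set where the mass condition of Proposition~\ref{count} holds with $\alpha'$. For large $N$, it is covered by $e^{\sigma N}$ balls of radius $e^{-N}$. A point of $\Lambda$ with $\ld\le\alpha$ lies in infinitely many $\Lambda_N$. A point of $\Lambda$ with $\ud\le\alpha$ lies in all but finitely many. The two bounds follow.\qed

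\section{Cantor sets at a fixed energy}\label{secfixed}

In this section and the next, we fix $\alpha>0$, a letter $a\in\A$, and an energy $E_0$ with
$$|E_0-a|<2\quad\text{and}\quad\alpha\gamma(E_0)>h.$$
We write $\varrho_w$ for the spectral radius of $M_w$.

\subsection{Regular and heavy words}
At every energy, the matrices $M_u$ with $|u|=3$ span all $2\times2$ matrices. Indeed, for $b\ne b'$, the product $M_c(M_b-M_{b'})M_{c'}$ is a non-zero multiple of $(1,E-c)^T(-1,E-c')$. In particular,
\begin{equation}\label{trace}
\max_{|u|=3}|\operatorname{tr}M_{wu}|\ge c\,\|M_w\|\quad\text{for all }w,\text{ with }c=c(E)>0.
\end{equation}

Since $\alpha\gamma(E_0)>h$, the numbers $p_w\|M_w(E_0)\|^\alpha$ are unbounded. By \eqref{trace}, some word $g_0$ has $p_{g_0}\varrho_{g_0}^\alpha>1$ at $E_0$. After a cyclic permutation of $g_0$, the attracting fixed point $x_0$ of $f_{g_0}$ is finite, because $f_b(\infty)=0$ for every letter $b$. Fix
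$$X=[x_0-\rho,x_0+\rho],\qquad X'=[x_0-2\rho,x_0+2\rho],$$
with $\rho$ so small that the repelling fixed point is not in $X'$.

Let $\mathcal G$ be the set of orientation-preserving real M\"obius maps with no pole in the interior of $X'$. For $\phi\in\mathcal G$ let $r(\phi)=|\phi(X)|/|X|$. Then $r(\phi)/9\le\phi'\le9r(\phi)$ on $X$.

We call a word $w$ \emph{regular} at $E$ if $f_w^E(X')\subset\operatorname{int}X$, and we then write $r_w=r(f_w^E)$. For regular $w$ and $\phi\in\mathcal G$,
\begin{equation}\label{dist}
r(\phi)r_w/9\le r(\phi\circ f_w)\le9r(\phi)r_w,\qquad C^{-1}\le r_w\|M_w\|^2\le C,
\end{equation}
where $C$ depends only on $X$. For the second estimate, note that $|M_w(x,1)^T|$ is comparable to $f_w'(x)^{-1/2}$ at both endpoints $x$ of $X$.

We call a regular word \emph{heavy} if
$$(9r_w)^{\alpha/2}<p_w .$$
This is an open condition on $E$. By \eqref{dist}, a concatenation of heavy words is heavy. A heavy word has $f_w'<1$ on $X$.

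A high power $g$ of $g_0$ is heavy at $E_0$. Fix a small open interval $U\ni E_0$ on whose closure $g$ is heavy, $|E-a|<2$ and $\alpha\gamma(E)>h$. For $E\in U$, the attracting fixed point $\zeta(E)$ of $f_g$ lies in $\operatorname{int}X$, and the repelling one lies outside $X'$.

The aim of this section is the following statement.

\begin{proposition}\label{frozen}
There is a set $Z\subset U$ of Hausdorff dimension $0$ with the following property. Let $E\in U\setminus Z$ and $0<s<F(E,\alpha)$. Then some finite set of words heavy at $E$ has an attractor $K\subset X$ such that
$$\dim_H\big(\phi^-(K)+\phi^+(K)\big)>s\quad\text{for all }\phi^-,\phi^+\in\mathcal G.$$
\end{proposition}

\subsection{Three lemmas on words}

\begin{lemma}\label{alphabet}
Let $E\in U$ and $0<s<F(E,\alpha)$. There is a finite set $W$ of words of equal length, heavy at $E$, with $\sum_{w\in W}(r_w/9)^{s/2}>1$.
\end{lemma}

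\begin{proof}
We first make every word regular at bounded cost, by a device of \cite{AMS}. Let $\Pi=\xi\otimes\xi^*$ be the spectral projector of $M_g$ for its large eigenvalue. By the spanning property, for each $w$ there are $u,u'\in\A^3$ with $|\xi^*(M_{uwu'}\xi)|\ge c\|M_{uwu'}\|$. Put $\hat w=g^juwu'g^j$. A scalar multiple of $M_{\hat w}$ equals $\Pi+O(\varrho_g^{-2j})$, uniformly in $w$. Fix $j$ so large that every $\hat w$ is regular. The map $w\mapsto\hat w$ is injective, and
\begin{equation}\label{hat}
\log r_{\hat w}=-2\log\|A_w\|+O(1),\qquad\log p_{\hat w}=\log p_w+O(1).
\end{equation}

For a probability vector $\pi$ on $\A^n$, set
\begin{align*}
x_n(\pi)&=\frac1n\Big(H(\pi)-s\sum_w\pi_w\log\|A_w\|\Big),\\
y_n(\pi)&=\frac1n\sum_w\pi_w\log\big(p_w\|A_w\|^\alpha\big).
\end{align*}
We claim that there is $c>0$ such that, for all large $n$,
\begin{equation}\label{mm}
\max_\pi\,(x_n+qy_n)\ge c(1+q)\quad\text{for all }q\ge0 .
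\end{equation}
Note that $q_1=s/\alpha<1$. For $q\le q_1$, the maximum is $\frac1n\log Z_n(E,q,s-q\alpha)$. These functions of $q$ are uniformly Lipschitz. They converge to $P_E(q,s-q\alpha)$, which is positive since $s<F(E,\alpha)$. For $q\ge q_1$, take $\pi_w=p_w$. Then $x_n+q_1y_n=(1-q_1)h>0$ and $y_n\to\alpha\gamma(E)-h>0$. This proves \eqref{mm}.

Now $x_n$ is concave and $y_n$ is affine. By \eqref{mm} and the minimax theorem, some $\pi$ has $x_n(\pi),y_n(\pi)\ge c$. For large $n$, \eqref{hat} shows that both functions
$$
\log\frac{(r_{\hat w}/9)^{s/2}}{\pi_w},\qquad\log\frac{p_{\hat w}}{(9r_{\hat w})^{\alpha/2}}
$$
have positive mean under $\pi$. Let $W$ consist of the concatenations of $k$ words $\hat w$, with $\pi_w>0$, along which the sums of both functions exceed $\log3$. For large $k$, this set has $\pi^{\otimes k}$-measure at least $1/2$. By \eqref{dist}, its words are heavy and $\sum_W(r_w/9)^{s/2}\ge3/2$.
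\end{proof}

The next proof follows the treatment of analytic families in \cite{Ho,SoT}. The non-degeneracy which it needs comes from (R4).

\begin{lemma}\label{dioph}
Let $W$ be a finite set of words of equal length, and let $U_W$ be the set of $E\in U$ at which they are all heavy. For $E\in U_W$ outside a set of Hausdorff dimension $0$, there is $c>0$ such that $\|M_u-M_v\|\ge c^n$ for all $n$ and all distinct $u,v\in W^n$.
\end{lemma}

\begin{proof}
It is enough to work near a given $E_1\in U_W$. For $E$ in a complex disc around $E_1$, each $f_w^E$ with $w\in W$ maps the disc with diameter $X'$ into the disc with diameter $X$. So for $\mathbf w\in W^{\mathbb N}$ the limit
$$z_{\mathbf w}(E)=\lim_n f^E_{w_1\cdots w_n}(x_0)$$
exists uniformly. It is holomorphic in $E$ and continuous in $\mathbf w$. For $\operatorname{Im}E>0$ it is the Weyl function of the potential $\mathbf w$.

By (R4), the differences $\Delta=z_{\mathbf w}-z_{\mathbf w'}$ with $w_1\ne w_1'$ form a compact family of holomorphic functions which does not contain $0$. Hence, on a smaller disc, $|\Delta|$ is bounded below by a fixed constant times the modulus of a monic polynomial of degree at most $k$, with $k$ independent of $\Delta$. So for small $\eps$ the set $\{|\Delta|<\eps\}$ is covered there by $k$ discs of radius $C\eps^{1/k}$.

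Fix $\mathbf w\in W^{\mathbb N}$, and consider $\Delta_{u,v}=z_{u\mathbf w}-z_{v\mathbf w}$ for $u,v\in W^n$ with different first blocks. Let $\tau\in(0,1)$. The energies at which $\min_{u,v}|\Delta_{u,v}|<\tau^n$ for infinitely many $n$ form a set of dimension at most $2k\log\#W/\log(1/\tau)$. Remove the intersection of these sets over $\tau$, together with the countably many zeros of the $\Delta_{u,v}$.

At a remaining energy, with $z=z_{\mathbf w}(E)$, we have $|f_u(z)-f_v(z)|\ge c^n$ for all such $u,v$. A common prefix only changes $c$. The matrices have norm at most $C^n$, and the denominators of $f_u(z)$ and $f_v(z)$ have modulus at least $1$. The lower bound on $\|M_u-M_v\|$ follows.
\end{proof}

\begin{lemma}\label{generic}
Let $E$ be transcendental over $\Q(\A)$. Let $w,w'$ be regular at $E$, with $ww'\ne w'w$. Then $f_w$ and $f_{w'}$ have no common fixed point, and $\log\varrho_{w^nw'}/\log\varrho_w$ is irrational for some $n\ge0$.
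\end{lemma}

\begin{proof}
The trace of the commutator of $M_w$ and $M_{w'}$ is a polynomial in the energy, with coefficients in $\Q(\A)$. It equals $2$ exactly when there is a common fixed point. So for the first claim it suffices to find one complex energy without a common fixed point.

Let $\bar w$ be the reversal of $w$. The map $x\mapsto1/x$ conjugates $f_w^{-1}$ to $f_{\bar w}$. So at an energy with positive imaginary part, the fixed points of $f_w$ are $m_{w^\infty}$, in the lower half-plane, and $1/m_{\bar w^\infty}$, in the upper one. Since $w$ and $w'$ do not commute, $w^\infty\ne w'^\infty$, and likewise for the reversals. Now (R4) gives the energy we need.

For the second claim, note that $\operatorname{tr}M_u$ is a monic polynomial of degree $|u|$. If $\varrho_u^j=\varrho_v^k>1$ at $E$, then $\operatorname{tr}M_{u^j}=\pm\operatorname{tr}M_{v^k}$ identically, so $j|u|=k|v|$. Suppose that all the ratios in the statement are rational. It follows that $\varrho_{w^nw'}=\varrho_w^n\varrho_{w'}$ for all $n$. Write $M_{w'}=(m_{ij})$ in an eigenbasis of $M_w$. Then
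$$
|m_{11}\varrho_w^n+m_{22}\varrho_w^{-n}|=\varrho_{w'}\varrho_w^n+\varrho_{w'}^{-1}\varrho_w^{-n}\quad\text{for all }n.
$$
Hence $m_{11}m_{22}=1$ and $m_{12}m_{21}=0$. This gives a common fixed point, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{frozen}}
Let $Z$ be the union of the exceptional sets of Lemma~\ref{dioph}, over all $W$, and of the points of $U$ algebraic over $\Q(\A)$. Let $E\in U\setminus Z$, and take $W$ from Lemma~\ref{alphabet}. It has at least two elements. By Lemmas~\ref{dioph} and \ref{generic}, Theorem~\ref{HSo} applies to $(M_w)_{w\in W}$.

Take $\pi_w$ proportional to $(r_w/9)^{s/2}$. By \eqref{dist},
$$
H(\pi)>\frac s2\sum_w\pi_w\log(9/r_w)\ge\frac s2\cdot2\chi .
$$
So the attractor of $W$ has dimension greater than $s_1/2$, for some $s_1>s$.

For small $\tau$, this attractor contains at least $\tau^{-s_1/2}$ points at mutual distance at least $\tau$. For each of them, choose a coding and take its shortest prefix $w\in\bigcup_nW^n$ with $|f_w(X)|<\tau/2$. These words form a set $W'$ of heavy words. Their intervals $f_w(X)$ are disjoint, and $r_w\ge c\tau$. If $\tau$ is small, then $81r_w<1$ and $\sum_{W'}(r_w/9)^{s/2}>1$. By Bowen's formula \cite{Fa}, the attractor $K$ of $W'$ has $\dim_HK>s/2$.

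The set $\phi^\pm(K)$ is the attractor of the maps $\phi^\pm\circ f_w\circ(\phi^\pm)^{-1}$, $w\in W'$. Their derivatives are at most $81r_w$. The composition given by a word $u$ has derivative $\varrho_u^{-2}$ at its fixed point. Two distinct words of $W'$ do not commute, since their attracting fixed points differ. So Lemma~\ref{generic} provides the irrationality required in Theorem~\ref{HSh}. As $s<1$, that theorem gives the conclusion.\qed

\section{Proof of Theorem \ref{main}}\label{seclower}

We write $\ld_\nu$ for the lower local dimension of a measure $\nu$.

\begin{proposition}\label{construction}
Let $0<s<F(E_0,\alpha)$. Every neighbourhood of $E_0$ contains a compact set $\mathcal C\subset U$, carrying a probability measure $\nu$, such that:
\begin{enumerate}
\item $\ld_\nu(E)\ge s$ for every $E\in\mathcal C$;
\item $\ld_\nu(E)\ge F(E,\alpha)$ for $\nu$-almost every $E$;
\item $\ud(E)\le\alpha$ for every $E\in\mathcal C$.
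\end{enumerate}
\end{proposition}

\begin{proof}
The first three steps build a tree of energy intervals. The fourth proves (1) and (2), and the fifth proves (3).

Let $Q=40/\inf_Ur_g$. By \eqref{dist}, if $E\in U$, $\phi\in\mathcal G$ and $\eta\le r(\phi)$, then
\begin{equation}\label{tune}
2\eta/Q\le r(\phi\circ f_{g^j})\le\eta/2\quad\text{for some }j\ge1 .
\end{equation}
Let $\mathcal M$ be the set of pairs $(\phi^-,\phi^+)\in\mathcal G^2$ with $\phi^\pm(x_0)=0$ and $1/Q\le r(\phi^\pm)\le1$. It is compact for the uniform distance on $X$.

{\bf Step 1:} {\it Nodes and moves.} For words $u^-,u^+$ and $x,y\in X$, put
$$
\Phi(E,x,y)=E-a-f^E_{u^-}(x)-f^E_{u^+}(y).
$$
A \emph{node} consists of such words, a scale $\delta>0$, and a compact interval $I\subset U$, subject to two conditions:
\begin{enumerate}
\item[(N1)] $f^E_{u^\pm}\in\mathcal G$ and $\delta/Q\le r(f^E_{u^\pm})\le\delta$ for all $E\in I$;
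\item[(N2)] $\Phi(\min I,\min X,\min X)=\Phi(\max I,\max X,\max X)=0$.
\end{enumerate}
By \eqref{cf}, $\partial_E\Phi\ge1$, and $\Phi$ decreases in $x$ and $y$. So each function $\Phi(\cdot,x,y)$ has exactly one zero in $I$, and each point of $I$ is such a zero. Consequently
\begin{equation}\label{size}
|\Phi|\le2|X|\delta\ \text{ on }I\times X^2,\qquad|I|\le2|X|\delta .
\end{equation}
For $E\in I$, the maps $\phi_E^\pm=\delta^{-1}\big(f^E_{u^\pm}-f^E_{u^\pm}(x_0)\big)$ form a point of $\mathcal M$. The diameter of the set of these points is the \emph{oscillation} of the node.

A \emph{move} consists of a number $\eta\in\{1/2,1/4,\dots\}$ and a family $(w_i^-,w_i^+)_{1\le i\le n}$ of pairs of words. Its \emph{length} is $\max|w_i^\pm|$, and its \emph{score} is $\log n/\log(1/\eta)$. It \emph{fits} $(E,\phi^-,\phi^+)$ if:
\begin{enumerate}
\item[(M1)] all the $w_i^\pm$ are heavy at $E$;
\item[(M2)] $\eta/Q<r(\phi^\pm\circ f^E_{w_i^\pm})<\eta$ for all $i$;
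\item[(M3)] the intervals $\phi^-(f^E_{w_i^-}X)+\phi^+(f^E_{w_i^+}X)$ are at mutual distance greater than $\eta$.
\end{enumerate}
A move is \emph{admissible} at a node if it fits $(E,\phi_E^-,\phi_E^+)$ for all $E\in I$. It then produces $n$ children, with words $u^\pm w_i^\pm$ and scale $\eta\delta$. The function $\Phi$ of a child is non-positive at $\min I$ and non-negative at $\max I$. So (N2) determines a subinterval of $I$, with which the child is a node.

\smallskip
\noindent{\bf Claim.} {\it Let $E_*\in U\setminus Z$ and $0<s_*<F(E_*,\alpha)$. There are $\eps>0$ and $\ell_0$ such that every node with $I\subset B(E_*,\eps)$ and oscillation less than $\eps$ has an admissible move of length at most $\ell_0$ and score at least $s_*$.}
\smallskip

Fitting is an open condition and $\mathcal M$ is compact. By the Lebesgue number lemma, it suffices to find, for each $(\phi^-,\phi^+)\in\mathcal M$, a move of score at least $s_*$ which fits $(E_*,\phi^-,\phi^+)$.

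Take $K$ from Proposition~\ref{frozen}, for $E_*$ and $s_*$. For some $s'>s_*$ and all small $\tau$, there are $n\ge\tau^{-s'}$ points $\phi^-(x_i^-)+\phi^+(x_i^+)$ at mutual distance at least $\tau$, with $x_i^\pm\in K$. Stop the coding of $x_i^\pm$ at the first word $w$ with $|\phi^\pm(f_wX)|<\tau/8$. Then $r(\phi^\pm\circ f_w)\ge c\tau$, where $c\in(0,1/4)$ does not depend on $\tau$.

Choose $\tau$ so that $\eta=c\tau$ is a power of $1/2$. By \eqref{tune}, we obtain (M2) by appending powers of $g$ to these words. Condition (M1) still holds. Each interval in (M3) lies within $\tau/4$ of its point, so (M3) holds too. Finally $n\ge\eta^{-s_*}$ when $\tau$ is small. The claim is proved.

{\bf Step 2:} {\it The root.} By lower semi-continuity, we can pick $E_*\in U\setminus Z$ as close to $E_0$ as we like, with $F(E_*,\alpha)>s$. Let $\eps$ and $\ell_0$ be given by the claim for $E_*$ and $s$. We may decrease $\eps$ so that $B(E_*,\eps)$ lies in $U$ and in the given neighbourhood of $E_0$.

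For $E=a+2\cos\theta$, the coordinate $(x-e^{i\theta})/(x-e^{-i\theta})$ turns $f_a$ into the rotation by $2\theta$. So the equation
$$
f^E_{a^k}(\zeta(E))=E-a-\zeta(E)
$$
reads $2k\theta\equiv\beta(\theta)\pmod{2\pi}$, with $\beta$ continuous and independent of $k$. For large $k$ it has a solution $E_1\in B(E_*,\eps)$. Let $v=a^kg^{j_0}$, with $j_0$ so large that $f_v^{E_1}$ has no pole in $X'$. This remains true for $E$ in a compact interval $V\subset B(E_*,\eps)$ centred at $E_1$. From now on, constants may depend on $v$ and $V$.

Given a small $\delta_0$, use \eqref{tune} to choose $u^-=g^j$ and $u^+=vg^{j'}$ with
\begin{equation}\label{root}
2\delta_0/Q\le r(f^{E_1}_{u^\pm})\le\delta_0/2 .
\end{equation}
Then $j,j'\le C\log(1/\delta_0)$. We have $\Phi(E_1,\zeta(E_1),\zeta(E_1))=0$, and $\partial_E\Phi\ge1$ on $V$. So (N2) defines an interval $I\subset V$, which contains $E_1$ and has length at most $2|X|\delta_0$. We check (N1) in the next step.

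{\bf Step 3:} {\it The tree.} Let $\ell(\delta)=\sqrt{\log(1/\delta)}$. Let $u$ be a concatenation of at most $C\log(1/\delta)$ blocks, possibly preceded by $v$. Suppose that the blocks have length at most $\ell(\delta)$ and are heavy throughout an interval $I'\subset V$. Then, on $I'\times X$,
\begin{equation}\label{deriv}
|\partial_Ef_u|+|\partial_E\log f_u'|\le e^{C'\ell(\delta)} .
\end{equation}
Indeed, for a block $w$, the entries of $M_w$ and their derivatives in $E$ are at most $e^{C\ell(\delta)}$. The denominator of $f_w$ has modulus at least $1$ on $X$. So \eqref{deriv} holds for a single block. Moreover $f_w'<1$ and $|(\log f_w')'|\le2/\rho$ on $X$. The chain rule then gives \eqref{deriv} for $u$, with a loss of $C\log^2(1/\delta)$, which is absorbed in $C'$.

By \eqref{deriv} and \eqref{root}, the root satisfies (N1) once $\delta_0$ is small. By \eqref{deriv} and \eqref{size}, a node with words of this form has oscillation at most $\delta e^{C\ell(\delta)}$. Fix $\delta_0$ so small that this bound is less than $\eps$ for all $\delta\le\delta_0$, and $\ell(\delta_0)\ge\max(\ell_0,|g|)$.

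Starting from the root, apply the following rule. \emph{At a node of scale $\delta$, use an admissible move of length at most $\ell(\delta)$ with the largest possible score.} Each move adds one block on each side and at least halves the scale. So \eqref{deriv} applies to every node, and also to its children on the interval of the parent. By the claim, there is always an admissible move of score at least $s$. By (M2) and \eqref{dist},
\begin{equation}\label{eta}
\eta\ge e^{-C\ell(\delta)},
\end{equation}
so there are finitely many candidates, and the rule makes sense.

Let $E$ and $E'$ lie in the intervals of two different children, and let $\Phi$ be the function of the second child. Then $\Phi(E',x,y)=0$ for some $x,y\in X$, while $|\Phi(E,x,y)|\ge\eta\delta$ by (M3). By \eqref{deriv},
\begin{equation}\label{gap}
|E-E'|\ge\eta\delta\,e^{-C\ell(\delta)} .
\end{equation}
Let $\mathcal C$ be the Cantor set defined by the intervals of the tree. Let $\nu$ be the probability measure which splits the mass of each node equally among its children.

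{\bf Step 4:} {\it Local dimension of $\nu$.} Let $E\in\mathcal C$. Denote by $I_k$, $\delta_k$ and $s_k$ the intervals, scales and scores along its branch. Then
$$
\nu(I_k)=\prod_{i<k}(\delta_{i+1}/\delta_i)^{s_i}.
$$
By \eqref{gap}, the ball of centre $E$ and radius $\delta_ke^{-C\ell(\delta_k)}$ meets $\mathcal C$ only inside $I_k$. By \eqref{eta}, $\log\delta_{k+1}/\log\delta_k\to1$. Therefore
$$\ld_\nu(E)\ge\liminf_ks_k\ge s,$$
which is (1). In particular $\nu(Z)=0$.

Now let $E\in\mathcal C\setminus Z$. Apply the claim at $E$ itself, with any $s_*<F(E,\alpha)$. The intervals $I_k$ shrink to $E$, the oscillations tend to $0$, and $\ell(\delta_k)\to\infty$. Since the rule takes the largest score, $s_k\ge s_*$ for large $k$. This proves (2).

{\bf Step 5:} {\it Lower bound for $\mu$.} We use approximate eigenfunctions, as in \cite{Ha,ST}, placing the error at the central site. Fix $E\in\mathcal C$.

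Let $\psi$ be the solution in (R2). The law of $\psi(1)/\psi(0)$ is stationary for the random maps $f_b$, so its support is invariant under each of them. These maps have no common fixed point, so the support has at least two points. Applying powers of $f_g$, we see that it contains $\zeta(E)\in\operatorname{int}X$. So there are $c_E,C_E>0$ such that the event
\begin{equation}\label{tail}
\psi(1)/\psi(0)\in X,\qquad\sum_{n\ge1}\psi(n)^2\le C_E\,\psi(0)^2
\end{equation}
has probability $c_E$. It depends only on $(\omega_n)_{n\ge1}$.

Take a node on the branch of $E$, with words $u^\pm$ and scale $\delta$. Consider the following event:
\begin{itemize}
\item $\omega_0=a$;
\item read outwards from $0$, the potential begins with $u^+$ on the right and with $u^-$ on the left;
\item each of the two remaining half-lines, read outwards, satisfies \eqref{tail}.
\end{itemize}
Apart from $v$, all the blocks of $u^\pm$ are heavy at $E$. By (N1), the probability of this event is therefore
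$$c_E^2\,p_a\,p_{u^-}p_{u^+}\ge c\,\delta^\alpha,$$
with $c>0$ independent of the node.

On this event, let $x,y\in X$ be the two ratios in \eqref{tail}. Continue the two square summable solutions up to the site $0$, normalize them to be $1$ there, and join them. By \eqref{cf}, we obtain $\psi\in\ell^2(\Z)$ with $\psi(0)=1$ and
\begin{gather*}
(H_\omega-E)\psi=-\Phi(E,x,y)\,e_0,\\
\|\psi\|^2\le\partial_E\Phi(E,x,y)+C_E\big(f_{u^-}'(x)+f_{u^+}'(y)\big).
\end{gather*}
By \eqref{deriv}, $\|\psi\|^2\le e^{C\ell(\delta)}$ for small $\delta$.

Let $\Pi$ be the spectral projector of $H_\omega$ for $B(E,4|X|\delta)$. By \eqref{size}, $\|\psi-\Pi\psi\|\le1/2$. Hence $1=\psi(0)\le\|\Pi e_0\|\,\|\psi\|+1/2$, that is, $\langle e_0,\Pi e_0\rangle\ge\frac14\|\psi\|^{-2}$. Taking expectations,
$$
\mu\big(B(E,4|X|\delta)\big)\ge\frac c4\,\delta^\alpha e^{-C\ell(\delta)} .
$$
This holds for $\delta=\delta_k$ and all large $k$. Since $\log\delta_{k+1}/\log\delta_k\to1$, we get (3).
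\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
All the upper bounds follow from Theorem~\ref{upper}. The last statement of the theorem follows from the first, since $F_J(\alpha_+(J))=1$. So it remains to prove that $\dim_H(\CE(\alpha)\cap J)\ge F_J(\alpha)$ for $\alpha_-(J)<\alpha\le\alpha_+(J)$.

The set $J'=\{E\in J:h/\gamma(E)<\alpha\}$ is non-empty and open in $J$. We claim that $F_{J'}(\alpha)=F_J(\alpha)$. This is clear if $J'=J$. Otherwise $\sup_{J'}h/\gamma=\alpha$ by continuity, and Proposition~\ref{propF}(2) shows that both numbers equal $\min(1,\alpha)$.

Let $0<s<F_J(\alpha)$. By lower semi-continuity, there is $E_0\in J'$, interior to $J$, with $F(E_0,\alpha)>s$ and $|E_0-a|<2$ for some $a\in\A$. Proposition~\ref{construction} gives $\mathcal C\subset J$ and $\nu$.

Let $E\in\mathcal C$ satisfy $\ld_\nu(E)\ge F(E,\alpha)$, and suppose that $\ld(E)<\alpha$. Choose a rational $\alpha'\in(\ld(E),\alpha)$. Since $\alpha'<\alpha_+(J)$, we have $F(E,\alpha')<1$. By Proposition~\ref{propF}(3), there is a rational $\sigma$ with $F(E,\alpha')<\sigma<F(E,\alpha)$. So $E$ belongs to one of the countably many sets
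$$
\{E:\ \ld(E)\le\alpha',\ F(E,\alpha')<\sigma<\ld_\nu(E)\}.
$$
By Theorem~\ref{upper}, such a set has Hausdorff dimension at most $\sigma$. As $\ld_\nu>\sigma$ on it, it is $\nu$-null.

Thus $\ld\ge\alpha$ holds $\nu$-almost everywhere. With Proposition~\ref{construction}(3), this gives $\nu(\CE(\alpha))=1$. By Proposition~\ref{construction}(1), $\dim_H(\CE(\alpha)\cap J)\ge s$. Letting $s$ tend to $F_J(\alpha)$ ends the proof.\qed

\medskip
\noindent{\bf Final remark.} Two parts of the spectrum on $J$ remain undetermined. For $\alpha\le\alpha_-(J)$, our upper bound reduces to the trivial bound $\alpha$. Going further would involve moments $q>1$, for which the inequality $(\sum x_i)^q\le\sum x_i^q$ behind \eqref{SY} fails. For $\alpha>\alpha_+(J)$, the set $\{\ld\le\alpha\}\cap J$ has dimension $1$, but we do not compute the dimension of $\LE(\alpha)\cap J$. There, Theorem~\ref{main} applied to subintervals of $J$ gives only lower bounds.

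\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem{BF} J. Barral and D.-J. Feng, \emph{On multifractal formalism for self-similar measures with overlaps}, Math. Z. \textbf{298} (2021), 359--383.

\bibitem{BQ} J. Barral and Y.-H. Qu, \emph{Localized asymptotic behavior for almost additive potentials}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 717--751.

\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.

\bibitem{Bo} J. Bourgain, \emph{An application of group expansion to the Anderson--Bernoulli model}, Geom. Funct. Anal. \textbf{24} (2014), 49--62.

\bibitem{CKM} R. Carmona, A. Klein and F. Martinelli, \emph{Anderson localization for Bernoulli and other singular potentials}, Comm. Math. Phys. \textbf{108} (1987), 41--66.

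\bibitem{CL} R. Carmona and J. Lacroix, \emph{Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, 1990.

\bibitem{Fa} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{Ha} B. I. Halperin, \emph{Properties of a particle in a one-dimensional random potential}, Adv. Chem. Phys. \textbf{13} (1967), 123--177.

\bibitem{HV} E. Hart and B. Vir\'ag, \emph{H\"older continuity of the integrated density of states in the one-dimensional Anderson model}, Comm. Math. Phys. \textbf{355} (2017), 839--863.

\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem{HSh} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012), 1001--1059.

\bibitem{HSo} M. Hochman and B. Solomyak, \emph{On the dimension of Furstenberg measure for $SL_2(\R)$ random matrix products}, Invent. Math. \textbf{210} (2017), 815--875.

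\bibitem{LP} \'E. Le Page, \emph{R\'epartition d'\'etat d'un op\'erateur de Schr\"odinger al\'eatoire}, in Probability Measures on Groups VII, Lecture Notes in Math. \textbf{1064}, Springer, 1984, 309--367.

\bibitem{MM} F. Martinelli and L. Micheli, \emph{On the large-coupling-constant behavior of the Liapunov exponent in a binary alloy}, J. Statist. Phys. \textbf{48} (1987), 1--18.

\bibitem{NL} Th. M. Nieuwenhuizen and J. M. Luck, \emph{Singular behavior of the density of states and the Lyapunov coefficient in binary random harmonic chains}, J. Statist. Phys. \textbf{41} (1985), 745--771.

\bibitem{ST} B. Simon and M. Taylor, \emph{Harmonic analysis on $SL(2,\R)$ and smoothness of the density of states in the one-dimensional Anderson model}, Comm. Math. Phys. \textbf{101} (1985), 1--19.

\bibitem{SoT} B. Solomyak and Y. Takahashi, \emph{Diophantine property of matrices and attractors of projective iterated function systems in $\mathbb{RP}^1$}, Int. Math. Res. Not. IMRN (2021), 12639--12669.

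\end{thebibliography}

\end{document}
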